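\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\cost}{\mathrm{cost}}

\begin{document}

\title{An $O(\log\log k)$-approximation algorithm for metric $k$-hop facility location and bounded-depth Steiner trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the metric $k$-hop facility location problem, every client must reach an open facility along at most $k$ links. A link is paid for once, however many clients use it. The case $k=1$ is uncapacitated facility location, and the case of a single facility is the bounded-depth Steiner tree problem.

We give a deterministic polynomial-time $O(\log\log k)$-approximation algorithm, where $k$ is part of the input. On $n$ points the ratio improves to $O(1)$ when $k\ge\log^2 n$, so it is $O(\log\log\log n)$ for every $k$. The same bounds follow for metric spanning trees and Steiner trees of bounded depth or bounded diameter. The earlier guarantees for bounded-depth trees were $O(\log n)$, by Althaus et al., and a ratio exponential in $k$, by Kantor and Peleg. Our main tool is an LP-rounding procedure that passes through all $k$ levels and loses only one constant factor in total.
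\end{abstract}
{\bf Key words.} Multilevel facility location, hop constraints, bounded-diameter spanning tree, LP-rounding.

\section{Introduction}

\subsection{Background on facility location with several levels}

An instance of the \emph{$k$-hop facility location problem} ($k$-HFL) consists of a set $X$ of $n$ \emph{sites} with a metric $d$, a set $\mathcal C\subseteq X$ of \emph{clients}, a set $\mathcal F\subseteq X$ of \emph{facilities} with opening costs $f_s\ge0$, and an integer $k\ge1$. Distinct sites may be at distance zero. A solution opens some facilities and buys some \emph{links}, where a link between sites $u$ and $v$ costs $d(u,v)$. Each client must be joined to an open facility by a path of at most $k$ links. We minimize the total cost of facilities and links, and write $\OPT$ for the minimum. We may assume $k\le n$. A solution can be seen as a layer of facilities above $k-1$ layers of concentrators, which may be placed at any sites.

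For $k=1$ this is the metric uncapacitated facility location problem (UFL), whose approximability is now settled. LP-rounding gave the first constant ratio \cite{STA}, and later the ratios $1+2/e$ of Chudak and Shmoys \cite{CS}, $1.5$ of Byrka and Aardal \cite{BA}, and $1.488$ of Li \cite{Li}. The lower bound $1.463\ldots$ of Guha and Khuller \cite{GK} was matched in 2026 \cite{OAI,BGH,HMM}.

With several levels, much depends on how connections are charged. If every client pays for its own path, there is a $3$-approximation for any number of levels \cite{ACS}. If links are paid for once, no ratio independent of both $k$ and $n$ is known. This is so even for a single facility of cost zero. That case is the \emph{bounded-depth} (or \emph{$k$-hop}) \emph{Steiner tree} problem, and for $\mathcal C=X$ it is the \emph{$k$-hop minimum spanning tree} problem. The metric version of the classical bounded-diameter spanning tree problem \cite[ND4]{GJ} also reduces to $k$-HFL.

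To our knowledge, two guarantees were available for bounded-depth trees in general metrics. Althaus, Funke, Har-Peled, K\"onemann, Ramos and Skutella \cite{Alt} obtained the ratio $O(\log n)$ by embedding the metric into a random tree. Kantor and Peleg \cite{KP} used hierarchical facility location to obtain a ratio that is constant for fixed $k$ but grows exponentially with $k$. For special metrics and further references, see B\"ohm et al.\ \cite{Boehm}. Without the triangle inequality, already the case $k=1$ of $k$-HFL contains Set Cover.

\subsection{Some basic techniques}

We build on three known ideas.

To choose the sites of one level, we scale up a fractional solution, open one site in each of a family of disjoint neighborhoods, and sample further sites at random. This follows the UFL algorithms of \cite{CS,BA}. What we need from it is a lower bound on the probability that a site opens near a given place. Guarantees of this kind were studied by Harris et al.\ \cite{Harris}.

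To separate the parts of the metric that resemble a line from the rest, we use a hierarchy of cells that carry credit from a spanning path. The construction adapts the credit schemes developed for light spanners \cite{CW,BLW,LS}.

To exchange hops for length, we cut a tour into short paths. This is familiar from trees of small depth and small weight \cite{DES}.

\subsection{Our contribution}

We give a deterministic $O(\log\log k)$-approximation algorithm for $k$-HFL (Theorem~\ref{thm:main}). Its ratio can be made $O(1)$ for $k\ge\log^2n$, and hence $O(\log\log\log n)$ for all $k$ (Theorem~\ref{thm:large}). The hop bound is respected exactly. Iterated logarithms are always understood to be at least $1$. We do not reach a constant ratio for every $k$, and we have not tried to keep the hidden constants small.

There are two obstacles. The first is that losses compound. If the rounding of each level keeps only a constant fraction of a client's fractional solution, then exponentially little is left after $k$ levels. We round from the top level downwards and preserve the relevant probabilities \emph{exactly}. Constant factors are lost only in distances and costs, where they do not multiply across levels. The key step is Lemma~\ref{lem:cover}.

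The second obstacle is that an optimal solution may cover a long distance with many short links. A solution that pays separately at every distance scale then pays for those links many times. Our linear program gives a discount to any move for which many hops are set aside. With this discount its value is $O(\OPT)$, and the discount can be realized up to a factor $O(\log\log k)$.

\paragraph{Sketch of the algorithm.}
\begin{enumerate}
\item Build a hierarchy of cells on a short path through the clients.
\item Solve a linear program that describes, for each cell, how many hops are needed to get close to it.
\item Round the solution, level by level, to an integral \emph{plan}.
\item Turn the plan into a network, serving many scales at once by paths of short links.
\end{enumerate}

Section~\ref{sec:pre} contains the hierarchy and the rounding of a single level. The linear program is introduced in Section~\ref{sec:lp} and rounded in Section~\ref{sec:round}. Section~\ref{sec:alg} completes the algorithm, Section~\ref{sec:trees} applies it to trees, and Section~\ref{sec:end} lists open problems.

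\section{Preliminaries}\label{sec:pre}

\subsection{Preparing the instance}

Let $\rho(v)=\min_{s\in\mathcal F}(f_s+d(s,v))$, and replace $d(u,v)$ by $\min\{d(u,v),\rho(u)+\rho(v)\}$. Since $\rho$ is $1$-Lipschitz, the result is a metric, and it extends to an extra point at distance $\rho(v)$ from each $v$.

A solution for the new metric yields one for the old metric at no greater cost. Indeed, prune it to a forest directed towards the open facilities. If a link from $u$ was shortened, its new length is at least $\rho(u)$. We then open the facility that attains $\rho(u)$ and link $u$ to it instead. So we work with the new metric from now on.

Joining the open facilities of an optimal solution to the extra point gives a connected graph of length at most $\OPT$ that contains $\mathcal C$. Hence a minimum spanning tree of $\mathcal C$ has length at most $2\OPT$, and we can find a path through $\mathcal C$ of length at most $4\OPT$. Let $j$ be its last client, and let $s_0$ be a facility that attains $\rho(j)\le\OPT$. Append $s_0$ to the path unless it already lies on it.

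If the path has length zero, opening $s_0$ is optimal. Otherwise scale all distances and costs so that the path has length $n$. Subdivide it into steps of length at most $1$, using at most $n$ auxiliary points, and extend $d$ to these points by shortest paths. Auxiliary points are not sites. Let $P$ be the set of points on the subdivided path. Then
\begin{equation}\label{eq:P}
\mathcal C\cup\{s_0\}\subseteq P,\qquad |P|\le 2n\le 10\,\OPT,\qquad f_{s_0}\le\OPT .
\end{equation}

\subsection{A hierarchy of cells}

Put $b=64$, $M=512$ and $\Delta_i=4b^i$. We will construct partitions $\mathcal P_0,\dots,\mathcal P_m$ of $P$, each refining the next. The first consists of singletons, and the last consists of the \emph{root} $P$.

The members of $\mathcal P_i$ are the \emph{cells of scale $i$}. A set that occurs at two scales counts as two cells. For a cell $A$ of scale $i$ we write $\Delta_A=\Delta_i$. The parent of $A$ is $A^+$, and its ancestor of scale $i'$ is $A^{(i')}$. The distance between two sets is the least distance between their points.

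Two cells of scale $i$ are \emph{neighbors} if their distance is at most $4\Delta_i$. In particular, every cell is its own neighbor. A cell is \emph{crowded} if it has at least $M$ neighbors, and \emph{prepaid} if it has a crowded neighbor.

\begin{lemma}\label{lem:cells}
In polynomial time one can compute such partitions, with $m=O(\log n)$, and weights $\varphi$ on the non-root cells, with the following properties.
\begin{itemize}
\item[(H1)] Every cell has $\diam(A)\le\Delta_A$. Every non-root cell has $\Delta_A/4\le\varphi(A)\le\Delta_A$, and cells of scale $0$ have weight $1$.
\item[(H2)] For a non-root cell of positive scale, its \emph{surplus}, the total weight of its children minus its own weight, is nonnegative. Consequently $\varphi(A)\le|A|$, and all surpluses sum to at most $|P|$.
\item[(H3)] The sum of $\Delta_A$ over all prepaid cells is at most $8|P|$.
\item[(H4)] There is a forest on $P$ that induces a tree on each non-root cell. Its edges are classified as \emph{short} or \emph{long}. Short edges have length at most $1$. If $B(e)$ is the lowest cell containing both ends of $e$, then $\sum_{e\ \mathrm{long}}\Delta_{B(e)}=O(|P|)$.
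\end{itemize}
\end{lemma}

\begin{proof}
We maintain the stronger bound $\diam(A)\le\varphi(A)-1$ for non-root cells. Two cells \emph{touch} if they contain consecutive points of the path. A family of cells of one scale that is connected by touching has diameter at most its total weight minus $1$.

Suppose $\mathcal P_i$ is built, and put $R=b^i$. If the total weight of $\mathcal P_i$ is less than $bR$, we stop with $m=i+1$. In that case the root satisfies (H1), and no cell of scale $i$ is crowded. Otherwise we group the cells in three stages.

First, choose a maximal family of crowded cells, called \emph{seeds}, no two of which have a common neighbor. Assign each cell that is within three neighbor steps of a seed to a seed at the least number of steps. This assigns every prepaid cell. Each resulting \emph{dense group} contains all neighbors of its seed, so its weight is at least $MR=2\Delta_{i+1}$. Its diameter is at most $7\Delta_i+6\cdot4\Delta_i=124R\le2bR-1$.

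Second, as long as possible, take a connected family of unassigned cells whose weight lies in $[bR,bR+4R)$, and make it a group. Such a group also has diameter at most $2bR-1$.

Third, every connected component of the remaining cells has weight less than $bR$, and so it touches some group. Add it to such a group. All groups now have diameter at most $4bR-1=\Delta_{i+1}-1$, and those that are not dense are connected.

The groups form $\mathcal P_{i+1}$. The weight of a new cell is the minimum of $\Delta_{i+1}$ and the total weight of its children. This preserves the diameter bound and gives (H1) and (H2). Also $b^{m-1}\le|P|$.

The children of a dense group weigh at most twice its surplus, which gives (H3). For (H4), join the children of each non-root cell by a spanning tree. If the group is not dense, use steps of the path, and call them short. In a dense group use arbitrary edges, and call them long. A dense group with surplus $\sigma$ has at most $2\sigma/R$ children, so it contributes at most $8b\sigma$ to the sum in (H4).
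\end{proof}

A cell is \emph{inhabited} if it contains a client. In each inhabited cell $A$ we fix a client $c_A$, its \emph{hub}, and we put
\[
N(A)=\{s\in X: d(s,A)\le\Delta_A\}.
\]
A set of sites \emph{hits} $A$ if one of its sites is within distance $4\Delta_A$ of $A$.

\subsection{Scaling and clustering}

We use a result of Koller and Megiddo \cite{KM}. Given rational probabilities $p_1,\dots,p_n$, one can construct in polynomial time an explicit distribution on $\{0,1\}^n$ that has these marginals, pairwise independent coordinates, and support of size $O(n^2)$.

\begin{lemma}\label{lem:one}
Let $z_s\ge0$ and prices $\pi_s\ge0$ be given for $s\in X$. In polynomial time one can construct an explicit distribution on subsets $T$ of the support of $z$ such that $E[\sum_{s\in T}\pi_s]\le4\sum_s z_s\pi_s$ and, for every inhabited cell $A$,
\[
\Pr[T\text{ hits }A]\ \ge\ \min\{1,z(N(A))\}.
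\]
\end{lemma}

\begin{proof}
Scan the inhabited cells with $z(N(A))\ge1/2$ by nondecreasing scale. Select $A$ if $N(A)$ is disjoint from the sets $N(A')$ of the cells selected earlier. For each selected cell, put into $T$ a cheapest site of $N(A)$ in the support of $z$. This costs at most $2\sum_sz_s\pi_s$. Since $\diam(N(A'))\le3\Delta_{A'}$, every scanned cell is hit.

Now add each site $s$ with probability $\min\{1,2z_s\}$, pairwise independently. This costs at most $2\sum_sz_s\pi_s$ in expectation. If $Z=z(N(A))<1/2$, then by inclusion and exclusion a site of $N(A)$ is added with probability at least $2Z-2Z^2\ge Z$.
\end{proof}

\section{Plans and their linear relaxation}\label{sec:lp}

\subsection{Motivation and intuition}

Say that a site has \emph{rank} $k-q$ if it is $q$ links away from an open facility. We describe a solution coarsely by giving each cell a label. The label $t$ promises a site of rank at least $t$ within distance $O(\Delta_A)$ of the cell $A$.

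There are two ways to keep this promise. We may place a site of rank $t$ near $A$ and link it directly to a site of higher rank. This link can be very long, so nearby cells must be able to share it. Alternatively, if the parent of $A$ has a larger label, we may reach $A$ from the site promised to the parent.

The second way seems to cost about $\Delta_A$, but that price is too high. On $n$ equally spaced points of a line it adds up to the length of the line at each of $\Theta(\log n)$ scales, while for $k=n$ one path suffices. Paths with $\delta$ links can serve about $\log\delta$ consecutive scales together. We therefore charge only $\Delta_A\psi(\delta)$ when $\delta$ hops are set aside, where
\[
\psi(\delta)=\frac1{1+\lfloor\log_b\delta\rfloor}\qquad(\delta\ge1).
\]

\subsection{Details}

\begin{definition}
A \emph{plan} consists of sets $T_1,\dots,T_{k-1}\subseteq X$ and $T_k\subseteq\mathcal F$, and a label $H(A)\in\{0,\dots,k\}$ for each inhabited cell. The root has label $k$. Each cell with a positive label is declared to be either
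\begin{itemize}
\item \emph{anchored}, which requires that $T_{H(A)}$ hits $A$, or
\item \emph{lifted} with an integer \emph{slack} $\delta(A)\ge1$, which requires $H(A)+\delta(A)\le H(A^+)$.
\end{itemize}
Let $n_A$ be the number of clients in $A$. Put
\[
w(A)=\begin{cases}
0&\text{if }H(A)=k,\\
1&\text{if $A$ is anchored and }H(A)<k,\\
\psi(\delta(A))&\text{if $A$ is lifted},\\
n_A&\text{if }H(A)=0,
\end{cases}
\]
and, for $t<k$ and $s\in X$,
\[
D_t(s)=\min\{\Delta_A+d(s,A):H(A)>t\}.
\]
The \emph{cost} of the plan is
\[
\sum_{s\in T_k}f_s+\sum_{t<k}\sum_{s\in T_t}D_t(s)+\sum_A\Delta_Aw(A).
\]
\end{definition}

In the linear program, $A$ ranges over the inhabited non-root cells. All variables are nonnegative.
\begin{itemize}
\item $y_s$, for $s\in\mathcal F$, says that $s$ is open.
\item $x_{s,t,i}$, for $s\in X$, $1\le t<k$ and $0\le i<m$, says that $s$ has rank $t$ and a link of length at least $\Delta_i/2$.
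\item $u_{A,t}$, for $1\le t\le k$, says that $A$ is anchored with label $t$.
\item $\lambda_{A,t,\delta}$, for $1\le\delta\le t<k$, says that $A$ is lifted with slack $\delta$ and label $t+1-\delta$.
\end{itemize}
The rounding will run in steps $t=k,k-1,\dots,1$, and the index $t$ is the step in which the decision is taken. The mass decided up to step $t$, and the mass with label at least $t$, are
\[
U_A(t)=\sum_{t'\ge t}\Big(u_{A,t'}+\sum_\delta\lambda_{A,t',\delta}\Big),\qquad
G_A(t)=\sum_{t'\ge t}u_{A,t'}+\sum_{t'+1-\delta\ge t}\lambda_{A,t',\delta}.
\]
For the root we put $G_P(t)=1$. We minimize
\begin{align*}
&\sum_sf_sy_s+\sum_{s,t,i}\Delta_ix_{s,t,i}+\sum_A\Delta_An_A\big(1-G_A(1)\big)\\
&\qquad+\sum_A\Delta_A\Big(\sum_{t<k}u_{A,t}+\sum_{t,\delta}\psi(\delta)\lambda_{A,t,\delta}\Big)
\end{align*}
subject to the following constraints, for all $A$, all $1\le t<k$, and all $i<m$ greater than the scale of $A$:
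\begin{align}
U_A(1)\le1,\qquad u_{A,k}&\le\sum_{s\in N(A)\cap\mathcal F}y_s,\label{lp:top}\\
U_A(t+1)+\sum_\delta\lambda_{A,t,\delta}&\le G_{A^+}(t+1),\label{lp:lift}\\
U_A(t)&\le G_{A^{(i)}}(t+1)+\sum_{s\in N(A)}x_{s,t,i}.\label{lp:cut}
\end{align}
The last constraint says that if $A$ is decided by step $t$, and no rank above $t$ is promised at scale $i$, then a long link must start near $A$. The program has polynomial size. Let $\LP$ be its optimal value.

\begin{lemma}\label{lem:lower}
$\LP=O(\OPT)$.
\end{lemma}

\begin{proof}
Take an optimal solution and open $s_0$ as well. Give each of its sites the rank $k-q$, where $q$ is the least number of links to an open facility, and ignore sites of negative rank. Each site $s$ of rank less than $k$ keeps one link to a site of the next rank. Let $\len(s)$ be its length. Then $\sum_s\len(s)\le\OPT$.

For an inhabited cell $A$, let $h(A)\ge0$ be the largest rank in $N(A)$. We have $h(A)\le h(A^+)$ and $h(P)=k$.

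\paragraph{A feasible solution.}
We define labels from the root downwards, spending spare hops slowly. Put $H(P)=k$, and put $H(A)=0$ if $h(A)=0$. For the other cells put
\[
r(A)=H(A^+)-h(A),\qquad H(A)=H(A^+)-\big\lceil\sqrt{r(A)}\,\big\rceil .
\]
By induction, $r(A)\ge0$ and $h(A)\le H(A)\le H(A^+)$. If $A'$ is a child of $A$ with $h(A')>0$, then $r(A')\ge r(A)-\lceil\sqrt{r(A)}\rceil$, and so
\begin{equation}\label{eq:persist}
\sqrt{r(A')}\ge\sqrt{r(A)}-2.
\end{equation}

If $r(A)=0$, set $u_{A,h(A)}=1$. If $r(A)>0$, set $\lambda_{A,t,\delta}=1$ for $t=H(A^+)-1$ and $\delta=\lceil\sqrt{r(A)}\rceil$. Set $y_s=1$ for the open facilities. Set $x_{s,t,i}=1$ if $s$ has rank $t$ and $\len(s)\ge\Delta_i/2$. All other variables are zero.

Constraints (\ref{lp:top}) and (\ref{lp:lift}) hold by construction. For (\ref{lp:cut}), suppose $U_A(t)=1$ and $H(A^{(i)})\le t$. Then $A$ is not lifted, and $h(A)=h(A^{(i)})=t$. Take a site $s\in N(A)$ of rank $t$. Its link ends outside $N(A^{(i)})$, so $\len(s)>\Delta_i-\Delta_A\ge\Delta_i/2$ and $x_{s,t,i}=1$.

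\paragraph{The first three sums.}
The first sum in the objective is at most $2\OPT$. The second is at most $4\sum_s\len(s)$, by a geometric series. If $h(A)=0$, each client $j\in A$ has rank $0$ and $\len(j)>\Delta_A$. Hence the third sum is at most $2\sum_s\len(s)$.

\paragraph{The last sum.}
Let $\mathcal A$ be the set of inhabited cells with $0<h(A)<k$, and put
\[
g(A)=1+\log_b(1+r(A)),\qquad \Sigma=\sum_{A\in\mathcal A}\frac{\Delta_A}{g(A)}.
\]
The last sum is at most $4\Sigma$. Assign each $A\in\mathcal A$ to the first of the following cases that applies.

\emph{Case 1: $A$ is prepaid.} By (H3), these cells contribute at most $8|P|$ to $\Sigma$.

\emph{Case 2: $h(A^+)=k$.} These cells are pairwise disjoint. By (H1) and (H2) they contribute at most $4|P|$.

\emph{Case 3: $A$ has a neighbor $A'\in\mathcal A$ with $g(A')\le g(A)/(2M)$.} The cell $A'$ is not crowded, so it plays this role for fewer than $M$ cells. These cells therefore contribute at most $\Sigma/2$.

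\emph{Case 4: all remaining cells.} Start at a site of rank $h(A)$ in $N(A)$, and follow the links until the distance from $A$ exceeds $2\Delta_A$. The sites visited before that moment lie in $N(A^+)$, so their ranks lie between $h(A)$ and $h(A^+)<k$. The moment therefore comes after at most $r(A)+1$ links.

These links have total length at least $\Delta_A$. Those shorter than $\Delta_A/(2r(A)+2)$ account for at most $\Delta_A/2$. We say that $A$ \emph{charges} the starting sites of the others. Thus
\[
\frac{\Delta_A}{g(A)}\le2\sum_{s\text{ charged by }A}\frac{\min\{\len(s),\Delta_A\}}{g(A)}.
\]
We show that the terms belonging to a fixed site $s$ add up to $O(\len(s))$.

The cells of one scale that charge $s$ are mutual neighbors and are not crowded, so there are fewer than $M$ of them. Hence the cells with $\Delta_A\le\len(s)$ contribute $O(\len(s))$.

Among the other cells that charge $s$, let $A^*$ have the largest scale, and put $g^*=g(A^*)$. Let $A$ be any of these cells. Since
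\[
\len(s)<\Delta_A\le\Delta_{A^*}\le(2r(A^*)+2)\,\len(s),
\]
the scales of $A$ and $A^*$ differ by less than $g^*$. So there are $O(g^*)$ such cells $A$.

Let $A'$ be the cell that contains $A$ and has the scale of $A^*$. Both $A'$ and $A^*$ are within distance $2\Delta_{A^*}$ of $s$, so they are neighbors. Every site of $N(A')$ is within distance $6\Delta_{A^*}$ of $A^*$, and thus lies in $N((A^*)^+)$. Since Case 2 does not apply to $A^*$, we get $A'\in\mathcal A$. Since Case 3 does not apply either, $g(A')>g^*/(2M)$.

Thus $1+r(A')>b^{g^*/(2M)-1}$, while (\ref{eq:persist}) gives $\sqrt{r(A)}\ge\sqrt{r(A')}-2g^*$. It follows that $g(A)\ge g^*/(4M)$ whenever $g^*$ exceeds an absolute constant. As $g(A)\ge1$, we have $g(A)=\Omega(g^*)$ in all cases. The $O(g^*)$ cells therefore contribute $O(\len(s))$ together.

The four cases give $\Sigma\le12|P|+\Sigma/2+O(\OPT)$, and the lemma follows from (\ref{eq:P}).
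\end{proof}

\section{Our rounding algorithm}\label{sec_round}\label{sec:round}

Fix an optimal solution of the linear program. The algorithm maintains an explicit probability distribution on partial plans, which we call \emph{scenarios}. A scenario may be split into identical copies that share its probability. In this way we can choose, inside any event, a subevent of any prescribed smaller probability.

A cell is \emph{decided} in a scenario once it has been declared anchored or lifted. In step $t$, each inhabited non-root cell $A$ will be anchored with probability exactly $u_{A,t}$, and lifted with slack $\delta$ with probability exactly $\lambda_{A,t,\delta}$. Labels given in step $t$ are at most $t$. Hence, at the start of a step $t<k$, the function $D_t$ is already determined in each scenario, and
\begin{equation}\label{eq:inv}
\Pr[A\text{ is decided}]=U_A(t+1),\qquad\Pr[H(A)>t]=G_A(t+1).
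\end{equation}

\medskip\noindent\textbf{Algorithm Round.}

\smallskip\noindent\emph{Step $k$.} Draw $T_k$ by Lemma~\ref{lem:one} with $z=y$ and $\pi=f$, both extended by zero outside $\mathcal F$. Add $s_0$ to $T_k$ and anchor the root with label $k$. Anchor each other inhabited cell $A$, with label $k$, on an event of probability $u_{A,k}$ on which $T_k$ hits $A$.

\smallskip\noindent\emph{Step $t$, for $t=k-1,\dots,1$.}
\begin{enumerate}
\item For each $A$, choose disjoint events of probabilities $\lambda_{A,t,\delta}$, $1\le\delta\le t$, on which $A$ is undecided and $H(A^+)>t$. On the event for $\delta$, lift $A$ with slack $\delta$ and label $t+1-\delta$.
\item For each site $s$ and each $i<m$, let $B_{s,i}$ be the event $\frac32\Delta_i<D_t(s)\le3\Delta_{i+1}$. In scenario $\omega$ put
\[
z_s(\omega)=\sum_{i:\ \omega\in B_{s,i}}\frac{x_{s,t,i}}{\Pr[B_{s,i}]}.
\]
Split $\omega$ by drawing $T_t$ according to Lemma~\ref{lem:one}, with this $z$ and the prices $D_t(s)$.
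\item Call $A$ \emph{ready} if the drawn set $T_t$ hits $A$ or if $D_t(c_A)\le2b\Delta_A$. For each $A$, choose an event of probability $u_{A,t}$ on which $A$ is ready and undecided. On this event anchor $A$ with label $t$, and add $c_A$ to $T_t$ if $T_t$ does not hit $A$.
\end{enumerate}
Cells that are never decided receive label $0$.

\medskip
The events required in step $k$ exist by (\ref{lp:top}). Those in part 1 exist by (\ref{lp:lift}) and (\ref{eq:inv}). The next lemma provides those in part 3, because after part 1 the cell $A$ is decided with probability $U_A(t)-u_{A,t}$.

\begin{lemma}\label{lem:cover}
At the start of part 3 of step $t$, the cell $A$ is ready in every scenario in which it is decided, and $\Pr[A\text{ is ready}]\ge U_A(t)$.
\end{lemma}

\begin{proof}
Let $a$ be the scale of $A$, and write $D=D_t(c_A)$. If $A$ is decided, then $A$ or $A^+$ has a label greater than $t$. So $D\le\Delta_{a+1}$, and $A$ is ready.

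For $i>a$, the event $H(A^{(i)})>t$ implies $D\le\Delta_i$. Hence $D\le\Delta_m$ always, and
\begin{equation}\label{eq:near}
\Pr[D\le\Delta_i]\ge G_{A^{(i)}}(t+1).
\end{equation}
The cell $A$ is ready whenever $D\le2\Delta_{a+1}$. The other scenarios are partitioned by the events
\[
J_i=\{2\Delta_i<D\le2\Delta_{i+1}\},\qquad a<i<m.
\]
The function $D_t$ is $1$-Lipschitz, so $|D_t(s)-D|\le2\Delta_a\le\Delta_i/32$ for all $s\in N(A)$. For these sites we therefore have
\begin{equation}\label{eq:bands}
J_i\subseteq B_{s,i}\subseteq\{D>\Delta_i\}.
\end{equation}

For each $i$ with $\Pr[J_i]>0$, define the number $\theta_i$ and the random variable $Z_i$ by
\[
\theta_i=\sum_{s\in N(A)}\frac{x_{s,t,i}}{\Pr[B_{s,i}]},\qquad
Z_i=\sum_{s\in N(A)}\frac{x_{s,t,i}}{\Pr[B_{s,i}]}\,\mathbf 1_{B_{s,i}}.
\]
We always have $Z_i\le z(N(A))$ and $Z_i\le\theta_i$. On $J_i$ we have $Z_i=\theta_i$. So if $\theta_i\ge1$, Lemma~\ref{lem:one} shows that $A$ is hit throughout $J_i$. If this holds for every such $i$, then $A$ is ready with probability $1$, and we are done.

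Otherwise let $i$ be the least index with $\Pr[J_i]>0$ and $\theta_i<1$. By this choice, $A$ is ready whenever $D\le\Delta_i$. In any other scenario $A$ is hit with conditional probability at least $Z_i$, because $Z_i<1$. By (\ref{eq:bands}), $Z_i$ vanishes when $D\le\Delta_i$. Using (\ref{eq:near}) and (\ref{lp:cut}), we conclude that
\begin{align*}
\Pr[A\text{ is ready}]&\ge\Pr[D\le\Delta_i]+E[Z_i]\\
&\ge G_{A^{(i)}}(t+1)+\sum_{s\in N(A)}x_{s,t,i}\ \ge\ U_A(t).\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{thm:plan}
A plan of cost $O(\OPT)$ can be computed in deterministic polynomial time.
\end{theorem}

\begin{proof}
Every final scenario is a plan. The expected opening cost is at most $f_{s_0}+4\sum_sf_sy_s$. Since $D_t(s)\le3b\Delta_i$ on $B_{s,i}$, the set drawn in a step $t<k$ has expected cost at most
\[
4E\Big[\sum_sz_sD_t(s)\Big]\le12b\sum_{s,i}\Delta_ix_{s,t,i}.
\]
The hubs added in that step cost at most $2b\sum_A\Delta_Au_{A,t}$ in expectation. Finally, $E[\sum_A\Delta_Aw(A)]$ equals the last two sums of the objective. So the expected cost is at most $f_{s_0}+O(\LP)$, which is $O(\OPT)$ by Lemma~\ref{lem:lower}. We return a cheapest scenario.

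One step takes time polynomial in the size of the instance and of the current distribution. To keep the distribution small, we reweight the scenarios after every step. The new weights must be nonnegative, sum to $1$, and give every decision considered so far its prescribed probability $u_{A,t}$ or $\lambda_{A,t,\delta}$. Subject to this, we minimize the expected cost of the sets $T_t$ chosen so far, take a basic optimal solution, and discard the scenarios of weight zero.

This system has polynomially many equations, a $0/1$ matrix, and right-hand sides taken from the fixed LP solution. So the number of remaining scenarios and the bit length of their weights are bounded by one polynomial in all steps. The reweighting preserves (\ref{eq:inv}) and does not increase the expected cost.
\end{proof}

\section{The $O(\log\log k)$-approximation algorithm}\label{sec:alg}

It remains to turn a plan into a network.

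\begin{lemma}\label{lem:build}
Let $\Pi$ be a plan in which every slack is at least $\delta_0$, where $1\le\delta_0\le k$, and put $\Gamma=1+\log_2(\psi(\delta_0)/\psi(k))$. In polynomial time one can construct a solution of $k$-HFL of cost $O(\Gamma\cdot(\cost(\Pi)+|P|))$.
\end{lemma}

\begin{proof}
First declare every inhabited cell that is hit by $T_k$ to be anchored with label $k$. This leaves a plan and does not increase its cost. Now every ancestor of a cell with label $k$ has label $k$.

We create \emph{nodes}, each consisting of a site and a rank in $\{1,\dots,k\}$. Nodes of rank $k$ are open facilities. Every other node will be linked to a node of larger rank, and every client will be linked to some node. This guarantees the hop bound. To begin with, each site of $T_t$ gives a node of rank $t$.

\paragraph{Blocks.}
Scan the lifted cells by nonincreasing scale. A lifted cell $K$ that does not yet belong to a block becomes the \emph{top} of a new block. It receives a \emph{source} node, whose rank is at least a number $\Lambda(K)$, as follows.
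\begin{itemize}
\item If $K^+$ is anchored, put $\Lambda(K)=H(K^+)$. The source is a node from $T_{H(K^+)}$ that hits $K^+$.
\item If $K^+$ is lifted, it belongs to a block with some top $K_0$. Put $\Lambda(K)=H(K_0)$. The source is a node created in $K^+$ for that block.
\end{itemize}
In both cases $\delta_0\le\Lambda(K)-H(K)\le k$, and the source is within distance $5b\Delta_K$ of every point of $K$. Put
\[
q(K)=\lfloor\log_b(\Lambda(K)-H(K))\rfloor .
\]
The block consists of all cells that can be reached from $K$ by passing at most $q(K)$ times to a lifted child. A member with no child in the block is \emph{minimal}.

Order the hubs of the minimal members by doubling and shortcutting their minimum spanning tree. Cut this sequence into as few paths of at most $b^{q(K)}$ hubs as possible. Buy these paths, and link the first hub of each to the source. The $p$-th hub of a path becomes a node of rank $\Lambda(K)-p\ge H(K)$. Thus every member $A$ of the block contains a node of rank at least $H(K)\ge H(A)$.

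\paragraph{The other links.}
Every cell $A$ with a positive label now has a node of rank at least $H(A)$ within distance $4\Delta_A$. So a site $s\in T_t$ with $t<k$ can be linked to a node of larger rank at cost at most $5D_t(s)$.

Link each client $j$ to such a node for the lowest cell $A\ni j$ with a positive label. This costs at most $5\Delta_A$. Either $A$ has scale $0$, or its child containing $j$ has label $0$. Hence the open facilities and the links of this paragraph cost $O(\cost(\Pi)+|P|)$.

\paragraph{The cost of the blocks.}
We claim that all blocks together cost
\begin{equation}\label{eq:blocks}
O\Big(|P|+\sum_{K\text{ top}}\varphi(K)\Big).
\end{equation}
For a top $K$, let $\mathcal Q_K$ consist of the minimal members of its block, together with those children of non-minimal members that lie outside the block. These cells partition $K$. Cells of the second kind are not lifted, so a cell belongs to at most one family $\mathcal Q_K$. The total weight $\varphi(\mathcal Q_K)$ equals $\varphi(K)$ plus the surpluses of the non-minimal members. By (H2),
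\[
\sum_K\varphi(\mathcal Q_K)\le|P|+\sum_K\varphi(K).
\]

Each cell of $\mathcal Q_K$ has weight at least $\Delta_K/(4b^{q(K)})$. So the block has at most $1+4\varphi(\mathcal Q_K)/\Delta_K$ paths, and their links to the source cost $O(\varphi(\mathcal Q_K))$.

To bound the paths themselves, choose one point in each cell of $\mathcal Q_K$, taking the hub in each minimal member. The paths cost at most four times the length of any tree on the chosen points. We obtain such a tree from the tree that (H4) induces on $K$, by contracting the cells of $\mathcal Q_K$.

A long edge $e$ that survives the contraction gets length at most $\Delta_{B(e)}$. The cell $B(e)$ is then a member of the block, so $e$ is used by only one block. By (H4), long edges contribute $O(|P|)$ in total.

Short edges contribute at most $2\sum_{Q\in\mathcal Q_K}\deg(Q)\Delta_Q$, where $\deg(Q)$ is the number of short edges leaving $Q$. Contracting all cells of the scale of $Q$ in the forest of (H4) leaves a forest, in which short edges join neighbors. So $\deg(Q)<M$ if $Q$ is not crowded, and such cells contribute $O(\varphi(\mathcal Q_K))$. A short edge at a crowded cell joins two prepaid cells. At each scale, the degrees of the crowded cells therefore sum to at most twice the number of prepaid cells. By (H3), crowded cells contribute $O(|P|)$ over all blocks. This proves (\ref{eq:blocks}).

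\paragraph{The weight of the tops.}
By (H2), every non-root cell $A$ of positive scale can send $\varphi(A)$ units of flow to its children, with no child receiving more than its own weight. Start additional flow in every non-root cell that receives less than its weight. We obtain a weighted family of downward paths in the hierarchy, each ending at scale $0$. The paths through a cell $A$ have total weight $\varphi(A)$, and all paths together have weight $|P|$. Put $w(A)=0$ for uninhabited cells.

Let $K$ and $K'$ be consecutive tops on one path, with $K$ above $K'$. Consider the segment of the path from the child of $K$ down to $K'$, inclusive.

If the parent of $K'$ is anchored, it lies on this segment. Its label is less than $k$, because its ancestor $K$ is lifted. So the values $w$ on the segment sum to at least $1$.

If the parent of $K'$ is lifted, it belongs to the block of $K$ and lies exactly $q(K)$ scales below $K$. The segment then consists of $q(K)+1$ lifted cells. Each has slack at most $H(K)-H(K')=\Lambda(K')-H(K')$. So the values $w$ on the segment sum to at least
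\[
\frac{q(K)+1}{q(K')+1}.
\]

In either case, the sum on the segment is at least $1/2$ unless $q(K')+1>2(q(K)+1)$. All values $q+1$ lie between $1/\psi(\delta_0)$ and $1/\psi(k)$, so this exception occurs at most $\Gamma-1$ times in a row. Hence the path contains at most $\Gamma(1+2\sum w(A))$ tops, where the sum is over its cells. Summing over the paths with their weights gives
\[
\sum_{K\text{ top}}\varphi(K)\le\Gamma\Big(|P|+2\sum_A\varphi(A)w(A)\Big)\le\Gamma\big(|P|+2\,\cost(\Pi)\big).
\]
Together with (\ref{eq:blocks}), this proves the lemma.
\end{proof}

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time $O(\log\log k)$-approximation algorithm for metric $k$-HFL, where $k$ is part of the input.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:build}, with $\delta_0=1$, to the plan of Theorem~\ref{thm:plan}. We have $\Gamma\le1+\log_2(1+\log_bk)$, and $|P|=O(\OPT)$ by (\ref{eq:P}).
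\end{proof}

If $k$ is much larger than the number of scales, we can divide the hops evenly among the scales.

\begin{theorem}\label{thm:large}
Metric $k$-HFL has a deterministic polynomial-time $O(1)$-approximation algorithm for $k\ge\log^2n$. Consequently it has an $O(\log\log\log n)$-approximation algorithm for all $k$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main} we may assume that $k$ exceeds a large constant. Since $m=O(\log n)$, the number $\delta_0=\lfloor(k-1)/m\rfloor$ is positive and $\Omega(\sqrt k)$. Hence $\psi(\delta_0)/\psi(k)=O(1)$.

Take the plan of Theorem~\ref{thm:plan}, keep $T_k$, and empty the other sets $T_t$. Anchor, with label $k$, every inhabited cell that $T_k$ hits. Going downwards, lift every other inhabited cell with slack $\delta_0$ and label $H(A^+)-\delta_0$. All labels are at least $k-m\delta_0\ge1$, so this is a plan.

A cell that is lifted in the new plan had a label less than $k$ in the old one, and so had $w(A)\ge\psi(k)$. The cost has therefore grown by a factor of at most $\psi(\delta_0)/\psi(k)=O(1)$. Lemma~\ref{lem:build} now applies with $\Gamma=O(1)$.

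For $k<\log^2n$, the ratio in Theorem~\ref{thm:main} is $O(\log\log\log n)$.
\end{proof}

\section{Trees of bounded depth and bounded diameter}\label{sec:trees}

In these problems we seek a cheapest tree on a subset of $X$ that contains given terminals $\mathcal C$. In the bounded-depth version, every vertex must be within $k$ edges of a given root. In the bounded-diameter version, any two vertices must be within $k$ edges of each other. The spanning tree problems are the case $\mathcal C=X$.

\begin{theorem}
The metric bounded-depth and bounded-diameter Steiner tree and spanning tree problems have deterministic polynomial-time approximation algorithms with ratio $O(\log\log k)$, and with ratio $O(\log\log\log n)$.
\end{theorem}

\begin{proof}
Breadth-first search from the open facilities prunes any solution of $k$-HFL to a forest of depth at most $k$. So the bounded-depth problem is $k$-HFL with the root as the only facility, at cost zero.

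For the bounded-diameter problem we may assume $k\ge2$. A tree has diameter at most $2\ell$ exactly when all its vertices are within $\ell$ edges of one vertex. We try every site as this vertex and solve the resulting instance of $\ell$-HFL. A tree with at least one edge has diameter at most $2\ell+1$ exactly when, for some edge $uv$, all its vertices are within $\ell$ edges of $u$ or $v$. We try every pair $u,v$, solve $\ell$-HFL with these two facilities at cost zero, and add the edge $uv$. In both cases we return the cheapest tree found. The ratios follow from Theorems~\ref{thm:main} and~\ref{thm:large}.
\end{proof}

\section{Concluding remarks}\label{sec:end}

Whether metric $k$-HFL has a constant-factor approximation for all $k$ remains open. By Theorems~\ref{thm:main} and~\ref{thm:large}, only unbounded $k$ below $\log^2n$ is in question. The linear program and its rounding lose only constant factors. The whole factor $\log\log k$ arises at the end of Lemma~\ref{lem:build}, when the slack grows rapidly along a downward path in the hierarchy. A relaxation that accounts for this growth may give a better ratio.

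Our concentrators are free and may be placed at any site, and the construction uses this whenever it creates a node at a hub. It would be interesting to know whether similar ratios are possible when every level has its own sites and opening costs.

\end{document}
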